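\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\I}{i}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Circle limit sets and orbits of Veech groups]
{Teichm\"uller disks with circle limit set and\\ Zariski closures of Veech group orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zariski closure of any orbit of a lattice Veech group in
Teichm\"uller space contains the Teichm\"uller disk of the group. We use this to
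characterize the disks whose limit set in $\PMF$ is a circle by explicit
identities read off a square tiling. The property is decidable, and it holds as
soon as one orbit, anywhere in Teichm\"uller space, accumulates only on the circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, and compactify its
Teichm\"uller space $T(S)$ by Thurston's sphere $\PMF$. A flat surface $(X,q)$,
with $q$ a holomorphic quadratic differential, generates a Teichm\"uller disk
$D(X,q)\subset T(S)$. Its limit set $\Lambda(X,q)\subset\PMF$ contains the circle
$C(X,q)$ formed by the straight line foliations $F_\theta$ of $q$. So
$\Lambda(X,q)$ is a circle exactly when it equals $C(X,q)$.

Kent and Leininger \cite{KL} observed that equality can fail for Veech surfaces.
Lenzhen \cite{Len} proved that in each genus it holds for only finitely many
disks, up to the mapping class group. She gave a necessary condition (the surface
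is square-tiled, up to $SL(2,\RR)$, and parallel cylinders have equal heights) and
a sufficient one (it is a normal origami). She also showed that a Veech surface has
circle limit set if and only if the ratios of hyperbolic lengths of parallel
cylinder curves are constant on $D(X,q)$. This last criterion requires the
uniformization of every surface in the disk. We give a criterion that depends
only on the combinatorics of the tiling.

Call a hyperbolic metric $Y\in T(S)$ \emph{proportional} if, in every periodic
direction of $(X,q)$, the $Y$-lengths of the core curves of the cylinders are
proportional to their flat lengths. The point $Y$ need not lie on $D(X,q)$.

Suppose now that $(X,q)$ is square-tiled. To a zero $P$ of cone angle $k\pi$ attach
the number
\[ c_P=2\cos(\pi/k). \]
A \emph{face} is a boundary component of a horizontal cylinder, oriented with the
cylinder on its left. Given a regular point $p$ of a face $f$, travel forever along
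$f$ from $p$, and let $P_0,P_1,\dots$ be the zeros met, at times $s_0<s_1<\cdots$.
Put
\[ U_f(p)=\sum_{i\geq0}c_{P_i}z^{s_i},\qquad 0<z<1 . \]
Up to a power of $z$, this is a rational function of $z$. Let $\delta$ be a
non-horizontal closed regular geodesic, meeting the horizontal saddle connections
at $p_1,\dots,p_n$, where $n=n(\delta)$. At $p_j$ it leaves a cylinder through a
face $f'_j$ and enters a cylinder through a face $f_j$. With $U_j=U_{f_j}(p_j)$ and
$U'_j=U_{f'_j}(p_j)$, define
\begin{equation}\label{Tr}
\Tr_\delta(z,y)=\tr\prod_{j=1}^{n}
\begin{pmatrix}1&U_j\\ U'_j&1+U_jU'_j\end{pmatrix}
\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}.
\end{equation}
Let $Q_n$ be the polynomial with $Q_n(u+u^{-1})=u^n+u^{-n}$.

\begin{theorem}\label{main}
The following are equivalent for a flat surface $(X,q)$.
\begin{enumerate}
\item The limit set $\Lambda(X,q)$ is a circle.
\item $(X,q)$ is a Veech surface, and some orbit of its affine group in $T(S)$
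accumulates only on $C(X,q)$.
\item $(X,q)$ is a Veech surface and admits a proportional metric.
\item Up to $SL(2,\RR)$, the surface is square-tiled, its horizontal cylinders have
equal heights, and
\[ Q_{n(\delta')}(\Tr_\delta)=Q_{n(\delta)}(\Tr_{\delta'}) \]
identically in $z$ and $y$, for all parallel non-horizontal closed regular
geodesics $\delta,\delta'$.
\end{enumerate}
\end{theorem}

By (2), Lenzhen's finiteness theorem extends to arbitrary base points. Apart from
finitely many Veech disks in each genus, up to the mapping class group,
\emph{every} orbit of the affine group in $T(S)$ has accumulation points off the
circle. The exceptions can be computed.

\begin{corollary}\label{algo}
There is an algorithm which decides whether a given square-tiled surface has circle
limit set. There is also one which, given $g$, lists the Teichm\"uller disks of
genus $g$ with circle limit set, up to the mapping class group.
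\end{corollary}

The passage from a single metric to the whole disk rests on an analogue of the
Borel density theorem, valid for all Veech surfaces. Call a subset of $T(S)$
\emph{algebraic} if it is the common zero set of a family of real polynomials in
the functions $Y\mapsto\cosh\Hyp_Y(\gamma)$. Here $\gamma$ ranges over the closed
curves and $\Hyp$ denotes hyperbolic length. This is the Zariski topology induced
by the character variety.

\begin{theorem}\label{density}
Let $(X,q)$ be a Veech surface and $\Gamma$ a subgroup of finite index in its affine
group. Every nonempty $\Gamma$-invariant algebraic subset of $T(S)$ contains
$D(X,q)$.
\end{theorem}

Thus a trace identity which holds along one orbit of $\Gamma$, however far from the
disk, holds at every point of the disk.

In some cases the identities of Theorem \ref{main} can be solved by hand. Say that
$(X,q)$ is a \emph{uniform pillowcase cover} if $q$ is pulled back from a
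differential on the sphere with four simple poles, by a map which is branched only
over the poles and has constant local degree on each fiber.

\begin{theorem}\label{onecyl}
A translation surface which has a one-cylinder direction has circle limit set if and
only if it is a uniform pillowcase cover.
\end{theorem}

In particular, equal heights do not suffice. In general there are also non-uniform
examples, and we do not obtain a closed-form list of all solutions; see Section
\ref{examples}.

Several ideas come from earlier work. Replacing Dehn twists by twist flows goes back
to Goldman \cite{Gol}. The passage from Kerckhoff's minima \cite{Ker} to bent
quasi-Fuchsian groups follows Bonahon \cite{Bon} and Series \cite{Ser}; we carry it
out inside an invariant variety. The gluing of regular ideal polygons in Section
\ref{regular} is modelled on the correspondence between flat and hyperbolic surfaces
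of Calderon and Farre \cite{CF}. A related density statement is the theorem of Dumas
and Kent that Bers slices are Zariski dense \cite{DK}. For Veech groups acting on
compact character varieties, see \cite{FGLM}.

\section{Preliminaries}

\subsection{Veech surfaces}
On a Veech surface the directions of saddle connections are periodic, and form a
countable dense set. In every other direction $F_\theta$ is minimal, filling and
uniquely ergodic \cite{Vee}. Foliations in distinct directions fill $S$.

In a periodic direction $a$, let $\gamma_1,\dots,\gamma_k$ be the \emph{cylinder
curves}, that is, the cores of the maximal cylinders. Let $w_i$ be their
circumferences and $h_i$ their heights, so that $F_a=\sum h_i\gamma_i$. Any subgroup
$\Gamma$ of finite index in the affine group contains a multitwist
$T_a=\prod T_{\gamma_i}^{m_i}$, with $m_i>0$ proportional to $h_i/w_i$. We identify
$\mu\in\RR^k$ with $\sum\mu_i\gamma_i$, and put
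\[ \mu_a(Y)=\sum_i m_i\Hyp_Y(\gamma_i)\,\gamma_i . \]
The set $\calP$ of proportional metrics is closed and $\Gamma$-invariant. A point
$Y$ belongs to it exactly when each $\mu_a(Y)$ is a multiple of $F_a$.

\begin{theorem}[{\cite[4.2, 4.3, 5.4]{Len}}]\label{len}
If $\Lambda(X,q)$ is a circle, then $(X,q)$ is a Veech surface on which parallel
cylinders have equal heights. Its $SL(2,\RR)$-orbit contains a square-tiled surface
whose number of squares is bounded by an explicit function of $g$.

A Veech surface has circle limit set if the ratio of the hyperbolic lengths of any
two parallel cylinder curves is constant on $D(X,q)$.
\end{theorem}

\subsection{Twist flows}
Let $E_\mu$ denote the left twist by $\mu_i$ about each $\gamma_i$. The flow
$E_{t\mu}$ is the Hamiltonian flow of $\Hyp(\mu)$ for the Weil--Petersson form
\cite{Wol1}. The orbit of $Y$ under $T_a$ consists of the points $E_{n\mu_a(Y)}Y$,
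$n\in\ZZ$. If $\mu$ and $\nu$ have positive weights and fill $S$, then
$\Hyp(\mu)+\Hyp(\nu)$ is proper and has a unique critical point, which is
nondegenerate \cite{Ker,Wol2}.

Let $Z$ be a closed subset of a Poisson manifold. A smooth function is
\emph{admissible} for $Z$ if its local Hamiltonian flow preserves $Z$. By Bony's
theorem \cite{Bony}, the local flow of a smooth vector field $V$ preserves $Z$ if
and only if $V\varphi(p)=0$ whenever $\varphi$ is smooth and $\varphi|_Z$ has a local
minimum at $p$. Hence admissible functions form a vector space, and a smooth
$C^1_{\rm loc}$ limit of admissible functions is admissible.

\subsection{Quasi-Fuchsian groups}\label{qf}
Let $QF\subset AH$ be the spaces of quasi-Fuchsian and of discrete faithful
characters of $\pi_1S$ in $PSL(2,\CC)$. The function $\cosh\Hyp(\gamma)$ extends as
$\frac12\tr^2\gamma-1$, which is holomorphic on $QF$ and continuous on $AH$. The
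twist flows extend holomorphically near $T(S)$, and imaginary twisting is bending.
We write $\ell_\rho$ for length in the $3$-manifold of $\rho$, and use the following
facts.

\begin{enumerate}
\item[(A)] The simultaneous uniformization $\rho(Y,Y')$ is holomorphic in $Y$ and
antiholomorphic in $Y'$. It equals $Y$ when $Y=Y'$, and
$\ell_{\rho(Y,Y')}\leq2\min(\Hyp_Y,\Hyp_{Y'})$ \cite{Ber}.

\item[(B)] Two multicurves $\mu,\nu$ which fill $S$ and have weights in $(0,\pi)$ are
the bending laminations of the convex core of a unique $\beta(\mu,\nu)\in QF$
\cite{BO}. It depends real analytically on the weights, by the local rigidity of
cone manifolds \cite{HK}; see \cite[\S1]{CS}. If $Y$ stays in a compact set and
$\mu$ has small positive weights, then $E_{\pm i\mu}Y$ is quasi-Fuchsian. Its bending
lamination is $\mu$ on the side determined by the sign \cite{Bon}.

\item[(C)] The lengths of $\mu$ and $\nu$ in $\beta(\mu,\nu)$ are bounded in terms of
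$g$ alone \cite{Bri}.

\item[(D)] Let $\mu_n\to\mu$ and $\nu_n\to\nu$ be measured laminations, where
$\mu,\nu$ fill $S$. If $\rho_n\in QF$ and $\ell_{\rho_n}(\mu_n)$,
$\ell_{\rho_n}(\nu_n)$ are bounded, then $\rho_n$ subconverges in $AH$. This is the
double limit theorem \cite{Thu}; see also \cite{Lec}.

\item[(E)] Suppose in (D) that each of $\mu,\nu$ is minimal and filling, and that the
lengths tend to $0$. By continuity of length \cite{Bro}, every limit is doubly
degenerate, with ending laminations the supports of $\mu$ and $\nu$. By the ending
lamination theorem \cite{BCM}, it is determined by $\mu,\nu$ up to complex
conjugation.
\end{enumerate}

\section{Some properties of the lengths of cylinder curves}\label{cyl}

In this section $(X,q)$ is a Veech surface. We show that a hyperbolic metric cannot
be deformed without changing the length of some cylinder curve.

Fix a periodic direction $a$ and a point $Y\in T(S)$. The lifts of the cylinders of
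direction $a$ to the universal cover are called \emph{strips}. Each strip has an
\emph{axis}, the corresponding geodesic in $\widetilde Y=\mathbb H^2$. Faces of
cylinders and of strips are oriented as in the introduction. For a face $f$ of a
strip, let $\xi_f$ and $\eta_f$ be the backward and forward endpoints of the axis.

A \emph{corner} is a passage of a face through a zero. A zero $P$ of angle $k\pi$ has
$k$ corners, and the points $\xi_f$ of their faces span an ideal $k$-gon $\Pi_P$. The
spikes of $\Pi_P$ correspond to the corners at $P$. A saddle connection at $P$ lying
between the faces $f$ and $f'$ corresponds to the side $(\xi_f,\xi_{f'})$.

For a corner $x$, define $v_x\in\RR^2$, up to sign, by requiring that the parabolic
$v\mapsto v+\det(v_x,v)v_x$ fix the vertex of the spike and carry one of its sides to
the other. Put
\[ \langle x,y\rangle=\det(v_x,v_y)^2 . \]
If the two spikes sit at $\zeta=\infty$ and $\zeta=0$ in the upper half plane, this is
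the product of their Euclidean widths in the coordinates $\zeta$ and $-1/\zeta$.

For a saddle connection $e$, let $d_e>0$ be the distance between the axes of the two
strips which are parallel and adjacent to a lift of $e$. Put
\[ R_e=\cosh^2(d_e/2). \]
Let $\delta$ be a closed regular geodesic transverse to $a$, crossing the saddle
connections $e_1,\dots,e_n$ of direction $a$. Following the successive axes and their
common perpendiculars gives
\begin{equation}\label{holonomy}
2\cosh\frac{\Hyp_Y(\delta)}2=\tr\prod_{j=1}^n
\begin{pmatrix}\cosh\frac{d_{e_j}}2&\sinh\frac{d_{e_j}}2\\[2pt]
\sinh\frac{d_{e_j}}2&\cosh\frac{d_{e_j}}2\end{pmatrix}
\begin{pmatrix}e^{s_j/2}&0\\0&e^{-s_j/2}\end{pmatrix}.
\end{equation}
Here $s_j$ is the signed distance between two consecutive feet. The twist $E_\mu$
adds $\mu_i$ to $s_j$ when the corresponding axis lies over $\gamma_i$.

\begin{lemma}\label{product}
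The function $G_{a,\delta}=\sum_j\log R_{e_j}$ satisfies
\[
G_{a,\delta}(Y)=\lim_{n\to\infty}\Big(\tfrac12\Hyp_Y(T_a^n\delta)
+\tfrac12\Hyp_Y(T_a^{-n}\delta)-n\I(\delta,\mu_a(Y))\Big)
\]
in $C^1_{\rm loc}$. In particular it is determined by the lengths of the cylinder
curves. If $Y\in\calP$, its values on parallel curves $\delta$ are proportional to
their flat lengths.
\end{lemma}

\begin{proof}
Expand \eqref{holonomy} after twisting by $\pm n\mu_a(Y)$. The dominant term is
\[ \exp\Big(\tfrac n2\I(\delta,\mu_a(Y))\pm\tfrac12\sum s_j\Big)\prod\cosh(d_{e_j}/2). \]
The other terms are exponentially smaller, together with their derivatives. This
gives the limit. The curves $T_a^{\pm n}\delta$ are cylinder curves, and $T_a$
preserves parallelism and ratios of parallel flat lengths. For $Y\in\calP$ the weight
$\mu_a(Y)$ is a multiple of $F_a$, so the last term is proportional to flat length
too.
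\end{proof}

\begin{lemma}\label{twist}
Let $\mu=\sum\mu_i\gamma_i$ have positive weights. Let $e$ be a saddle connection,
transverse to $a$, with a lift which crosses a strip over $\gamma_i$. Then
\[ R_e(E_{t\mu}Y)=1+e^{-t\mu_i}(c+o(1))\qquad(t\to+\infty). \]
Here $c=\langle x,y\rangle$, computed on $Y$, if the lift joins two corners $x,y$ of
this strip, and $c=0$ otherwise.
\end{lemma}

\begin{proof}
Let the axis of the strip be $(0,\infty)$. Keep the complementary region on its left
fixed, so that the one on its right is dilated by $e^{t\mu_i}$. The two axes which
define $d_e$ cross $(0,\infty)$. Write their endpoints as $\alpha,\alpha'<0$ and
$e^{t\mu_i}\beta,e^{t\mu_i}\beta'>0$.

On the left, the first of them crosses an axis $N$ of direction $a$ adjacent to
$(0,\infty)$, and then an axis adjacent to $N$. The latter is translated along $N$ by
a distance tending to infinity. So $\alpha$ tends to an endpoint of $N$, namely the
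one nearer to $0$. This is the point $\xi$ of the face of $N$ turned towards our
strip. In the same way $\alpha',\beta,\beta'$ tend to the points $\xi$ of the
neighbouring faces which are crossed. Now
\[
R_e-1=\frac{|\alpha-\alpha'|\,e^{t\mu_i}|\beta-\beta'|}
{|\alpha-e^{t\mu_i}\beta|\,|\alpha'-e^{t\mu_i}\beta'|}
=e^{-t\mu_i}\Big(|\alpha-\alpha'|\,\Big|\frac1\beta-\frac1{\beta'}\Big|+o(1)\Big).
\]
If $e$ ends at a corner of the left face, the two axes leave the strip through the
saddle connections on either side of this corner. Then $|\alpha-\alpha'|$ tends to the
width of its spike. Otherwise they leave through the same saddle connection, and
$|\alpha-\alpha'|\to0$. The right side is symmetric.
\end{proof}

Let $L_a(Y)\subset\RR^k$ be the smallest rational subspace containing $\mu_a(Y)$. For
any closed curve $\gamma$, the function $\mu\mapsto\cosh(\Hyp_{E_\mu Y}(\gamma)/2)$ is
a Laurent polynomial in the $e^{\mu_i/2}$.

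\begin{lemma}\label{hull}
A Laurent polynomial in the $e^{\mu_i/2}$ which vanishes on $\ZZ\mu_a(Y)$ vanishes on
$L_a(Y)$. Consequently, if $Z$ is algebraic and $\Gamma$-invariant, then
$E_\mu Y\in Z$ for all $Y\in Z$ and $\mu\in L_a(Y)$.
\end{lemma}

\begin{proof}
Group the monomials by their value at $\mu_a(Y)$. Distinct real exponentials are
linearly independent on $\ZZ$, so the coefficients in each group add up to zero. Two
rational linear forms which agree at $\mu_a(Y)$ agree on $L_a(Y)$.
\end{proof}

\begin{proposition}\label{rigid}
A continuous path $Y_s$ in $T(S)$ along which every cylinder curve has constant length
is constant.
\end{proposition}

\begin{proof}
We first show that every $d_e$ is constant. Fix the direction $b$ of $e$, and a
periodic direction $a\neq b$. The vector $\mu_a(Y_s)$ does not depend on $s$. Choose
$\mu\in L_a(Y_0)$ with positive integer weights. For a cylinder curve $\gamma$, apply
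Lemma \ref{hull} to the difference of its trace functions at $Y_s$ and at $Y_0$. Since
$T_a$ permutes the cylinder curves, we find that the length of $\gamma$ on
$E_{t\mu}Y_s$ is independent of $s$, for every $t$.

Let $A,A'\in SL(2,\RR)$ be the holonomies of the two strips adjacent to $e$. Then
\[
\cosh d_e=\pm\frac{2\tr AA'-\tr A\,\tr A'}{\sqrt{(\tr^2A-4)(\tr^2A'-4)}} .
\]
On $E_{t\mu}Y_s$ these traces are Laurent polynomials in $e^{t/2}$ of bounded degree,
continuous in $s$. The denominator does not depend on $s$. So there is a fixed compact
Riemann surface on which all the functions
$R_e^s\colon t\mapsto R_e(E_{t\mu}Y_s)$, for $e$ of direction $b$, are meromorphic.
Their poles are bounded by a fixed divisor, and their divisors vary continuously with
$s$.

Each $e$ is crossed by a cylinder curve $\delta$. By Lemma \ref{product}, the product
of the $R^s_{e_j}$ along $\delta$ is independent of $s$. Hence the divisor of $R_e^s$
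is supported in a fixed finite set, and so it is constant. Thus $R_e^s/R_e^0$ does not
depend on $t$. It tends to $1$ as $t\to+\infty$, by Lemma \ref{twist}. So
$R_e^s=R_e^0$, and in particular $d_e$ is constant.

Now fix $a$, and a strip with axis $(0,\infty)$. Any corner $x$ of its left face is
joined to any corner $y$ of its right face by a saddle connection. By the equality
$R_e^s=R_e^0$ and Lemma \ref{twist}, the number $\langle x,y\rangle$ is constant. Take
saddle connections $e$ and $e'$ on the left and right faces. Let $ie^{\sigma}$ and
$ie^{\sigma'}$ be the feet of the corresponding perpendiculars. The sum of
$\langle x,y\rangle$ over all $x$ following $e$ and all $y$ following $e'$ equals
\[ e^{\sigma-\sigma'}\tanh(d_e/2)\tanh(d_{e'}/2). \]
So $\sigma-\sigma'$ is constant. The lengths of all the perpendiculars and the relative
positions of all their feet are therefore constant. They determine the configuration of
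axes up to isometry, and hence the point $Y_s$.
\end{proof}

\section{Zariski closures of orbits}

We prove Theorem \ref{density}. Let $Z$ be a nonempty $\Gamma$-invariant algebraic set.
Let $\varphi$ be a real polynomial in the functions $\cosh\Hyp(\gamma)$ which vanishes
on $Z$, extended to $AH$. We show that $\varphi$ vanishes at certain minima of length,
then at certain bent groups, then at doubly degenerate groups, and finally on the disk.

\begin{lemma}\label{minimum}
Let $a\neq b$ be periodic directions. There are positive weights $\mu$ and $\nu$ on
their cylinder curves with the following property. The orbit of the minimum $Y_0$ of
$\Hyp(\mu)+\Hyp(\nu)$, under the group generated by the flows $E_{t\mu}$ and
$E_{t\nu}$, lies in $Z$.
\end{lemma}

\begin{proof}
The function $H_a=\frac12\sum m_i\Hyp(\gamma_i)^2$ has Hamiltonian flow
$Y\mapsto E_{t\mu_a(Y)}Y$. It is admissible for $Z$ by Lemma \ref{hull}. So
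$H=H_a+H_b$ is admissible, and it is proper. Let $Y_0$ minimize $H$ on $Z$, and let
$Y_s$ be its trajectory under the flow of $H$. This is an analytic path, and each of
its points minimizes $H$ on $Z$.

Fix any periodic direction $\theta$, and let $l_i(s)$ be the lengths of its cylinder
curves on $Y_s$. There is a rational subspace $L$ with $L_\theta(Y_s)=L$ for uncountably
many $s$. By analyticity $(m_il_i(s))_i\in L$ for all $s$, and hence
$(m_il_i'(s))_i\in L$. If $L_\theta(Y_s)=L$ and $\lambda\in L$, the curve
$E_{t\lambda}Y_s$ lies in $Z$. So the Poisson bracket of $H$ and $\Hyp(\lambda)$
vanishes at $Y_s$, which means that $\sum\lambda_il_i'(s)=0$. Taking
$\lambda_i=m_il'_i(s)$ gives $l'_i(s)=0$. By analyticity the $l_i$ are constant.

By Proposition \ref{rigid} the path is constant, so $dH(Y_0)=0$. With $\mu=\mu_a(Y_0)$
and $\nu=\mu_b(Y_0)$, this says that $Y_0$ is the critical point of
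$\Hyp(\mu)+\Hyp(\nu)$.

Let $\psi\colon\RR^n\to Z$ be analytic, with $\psi(0)=Y_0$. Let $L$ be the smallest
rational subspace containing all the $\mu_a(\psi(u))$. Then $\mu\in L$, and
$L_a(\psi(u))=L$ outside a countable union of proper analytic subsets. Since $Z$ is
closed, Lemma \ref{hull} gives $E_{t\mu}\psi(u)\in Z$ for all $t$ and $u$. The same
holds for $\nu$. The assertion about the orbit follows by induction on the number of
flows composed.
\end{proof}

\begin{lemma}\label{bent}
For $\mu,\nu$ as in Lemma \ref{minimum}, we have $\varphi(\beta(s\mu,t\nu))=0$ whenever
the weights of $s\mu$ and $t\nu$ lie in $(0,\pi)$.
\end{lemma}

\begin{proof}
The orbit of $Y_0$ is an immersed analytic submanifold, to which the twist fields
$V_\mu$ and $V_\nu$ are tangent \cite{Nag}. Let $\calO$ be its germ at $Y_0$, and
$\calO_\CC\subset QF$ the complexification. Then $\varphi$ vanishes on $\calO_\CC$, and
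the complex twist flows preserve $\calO_\CC$. Choose holomorphic coordinates on
$\calO_\CC$ in which $\calO$ is the real locus. For $Y\in\calO$ and real $\tau,r$, put
\[ \Theta(\tau,r,Y)=\tau^{-1}\operatorname{Im}\big(E_{i\tau r\nu}E_{i\tau\mu}Y\big). \]
This map is analytic across $\tau=0$, where it equals $(V_\mu+rV_\nu)(Y)$.

The field $V_\mu+V_\nu$ vanishes at $Y_0$. Its derivative there is invertible, because
the critical point is nondegenerate, and it preserves $T_{Y_0}\calO$. By the implicit
function theorem, for $(\tau,r)$ near $(0,1)$ there are $Y,Y'\in\calO$ near $Y_0$ with
\[ E_{i\tau\mu}Y=E_{-i\tau r\nu}Y'\in\calO_\CC . \]
For $\tau>0$ this point is $\beta(\tau\mu,\tau r\nu)$, by (B). So the analytic function
$\varphi(\beta(s\mu,t\nu))$ vanishes on an open subset of the rectangle on which it is
defined, and hence on all of it.
\end{proof}

\begin{lemma}\label{degenerate}
Let $\theta\neq\theta'$ be non-periodic directions. Let $\rho_n\in QF$, and suppose that
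$\ell_{\rho_n}(F_\theta)$ and $\ell_{\rho_n}(F_{\theta'})$ tend to $0$. Then
$\varphi(\rho_n)\to0$.
\end{lemma}

\begin{proof}
By (D) and (E), the sequence is precompact. Its limit points belong to a pair of complex
conjugate characters which depends only on $\theta$ and $\theta'$. As $\varphi$ has real
coefficients, it suffices to show that it vanishes at one of them.

Take periodic directions $a_n\to\theta$ and $b_n\to\theta'$. Let $\mu_n,\nu_n$ be given
by Lemma \ref{minimum}, each rescaled to have largest weight $1$. By Lemma \ref{bent},
$\varphi$ vanishes at $\beta_n=\beta(\mu_n,\nu_n)$. By (C), the lengths of $\mu_n$ and
$\nu_n$ in $\beta_n$ are bounded.

Since $\I(\mu_n,F_{a_n})=0$ and $F_\theta$ is filling and uniquely ergodic, we have
$[\mu_n]\to[F_\theta]$. The curves of weight $1$ leave every finite set, so
$\epsilon_n\mu_n\to F_\theta$ for some $\epsilon_n\to0$. The same holds for $\nu_n$. So
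(D) and (E) apply to $\beta_n$, which subconverges to one of the two characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Identify $D=D(X,q)$ with the unit disk centered at $X$. Along the radius which contracts
$F_\theta$, the extremal length of $F_\theta$ decreases to $0$. So its hyperbolic length
is bounded, uniformly in $\theta$, and tends to $0$.

Fix a non-periodic direction $\theta'$, and let $Y'_n$ tend to the boundary along the
corresponding radius. By (A), the holomorphic functions
$Y\mapsto\varphi(\rho(Y,Y'_n))$ are locally uniformly bounded on $D$. Let $\chi$ be a
subsequential limit. Consider the sector formed by the radii with directions in a closed
interval not containing $\theta'$. By (A) and (D), the function $\chi$ is bounded on
this sector. By (A), Lemma \ref{degenerate} and a diagonal argument, it tends to $0$
along every non-periodic radius of the sector. These are all but countably many. The
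boundary uniqueness theorem of F.\ and M.~Riesz gives $\chi=0$.

So for each $Y\in D$, the bounded antiholomorphic function
$Y'\mapsto\varphi(\rho(Y,Y'))$ on $D$ has radial limit $0$ almost everywhere. It
vanishes identically, and taking $Y'=Y$ gives $\varphi(Y)=0$.
\end{proof}

\section{Regular polygons}\label{regular}

In this section $(X,q)$ is square-tiled and $\calP\neq\emptyset$. Parallel flat lengths
are commensurable, so $\calP$ is algebraic. By Lemma \ref{hull} it is invariant under
$E_{tF_\theta}$ for every periodic $\theta$. We show that the polygons $\Pi_P$ of a
proportional metric can be made arbitrarily close to regular ones.

Fix a periodic direction $a$, which we call horizontal. Scale so that the horizontal
saddle connections $e$ have integer lengths $|e|$, and let $w_f$ be the length of the
face $f$.

\subsection{Gluings of polygons}
Cut $S$ along the horizontal cylinder curves, and let $\widehat T$ be the enhanced
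Teichm\"uller space of the result \cite{FG}. A point of $\widehat T$ consists of an ideal
polygon $\Pi_P$ for each zero, and a shear for each horizontal saddle connection.
Triangulating the polygons gives shear coordinates, which identify $\widehat T$ with a
vector space. In these coordinates the Weil--Petersson Poisson bracket is constant. The
signed boundary lengths $l_f$ are linear, and their common level sets are the symplectic
leaves.

The construction of Section \ref{cyl} is a Poisson map $r\colon T(S)\to\widehat T$, with
image in $\{l_f>0\}$. Where all $l_f\neq0$ there is a Poisson involution $W$. It keeps
the holonomy, replaces each $\xi_f$ by the other endpoint $\eta_f$ of its axis, and
changes the signs of the $l_f$. Let $S_t$ add $t|e|$ to the shear along each $e$, with
the sign for which $l_f$ increases by $tw_f$. It is also a Poisson map. We write
$z=e^{-t}$ and $T_0=\{l_f=0\text{ for all }f\}$.

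Let $e$ lie between the faces $f$ and $f'$, and run from $P$ to $Q$ along $f$. In the
universal cover, number the corners of $f$ as $x_i$ and those of $f'$ as $y_j$, with
$x_0$ and $y_0$ immediately after $e$. Thus $x_{-1},y_0$ are at $P$, and $x_0,y_{-1}$ are
at $Q$. Put
\[
X_e^+=\langle x_0,y_0\rangle,\quad X_e^-=\langle x_{-1},y_{-1}\rangle,\quad
\kappa_{P,e}=\langle x_{-1},y_0\rangle,\quad \kappa_{Q,e}=\langle x_0,y_{-1}\rangle .
\]
Then $X_e^+X_e^-=\kappa_{P,e}\kappa_{Q,e}$. The numbers $\kappa$ are the cross-ratios of
four consecutive vertices of the polygons, so they determine the shapes. The numbers
$X_e^+$ then determine the shears. The map $S_t$ multiplies $X_e^\pm$ by $z^{\pm|e|}$.

Place $\xi_f$ at $\infty$ and $\xi_{f'}$ at $0$. When the boundary lengths are positive,
the spikes $x_0,x_1,\dots$ fill the interval from $0$ to $\eta_f$, and similarly for
$f'$. Since $\sinh^2(d_e/2)=|\eta_f/\eta_{f'}|$, we get
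\begin{equation}\label{series}
R_e\circ S_t=1+\sum_{i,j\geq0}\langle x_i,y_j\rangle\,z^{d(x_i,y_j)}
\qquad\text{on }T_0,\quad t>0 .
\end{equation}
Here $d$ is the flat length of the horizontal path joining the two corners through $e$.
Define, on $\{l_f>0\}$,
\[ \Phi=\sum_e|e|\log R_e . \]

\begin{lemma}\label{finite}
The values of $\Phi\circ S_t$, for $t>0$, determine a point of $T_0$ up to finitely many
possibilities.
\end{lemma}

\begin{proof}
By \eqref{series} we have $R_e\circ S_t=1+X_e^+z^{|e|}A(z)A'(z)$, where
$(1-z^{w_f})A$ and $(1-z^{w_{f'}})A'$ are polynomials with constant term $1$. So
$(1-z^{w_f})(1-z^{w_{f'}})\,R_e\circ S_t$ is a polynomial with constant term $1$. The
product of the $|e|$-th powers of these polynomials is known. Unique factorization leaves
finitely many choices for each of them, and then for $X_e^+$, $A$ and $A'$. If $e_1$
follows $e$ on $f$, the first nonconstant term of $A$ is
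$X^+_{e_1}z^{|e_1|}/\kappa_{Q,e_1}$. This recovers all the $\kappa$.
\end{proof}

\subsection{Symmetries of the set of proportional metrics}
Let $B\subset\widehat T$ be the closure of $r(\calP)\cup Wr(\calP)$. On $B$ the ratio
$l_f/w_f$ does not depend on $f$.

\begin{lemma}\label{shear}
The set $B$ is invariant under $S_t$. On $\{l_f>0\}$ the function $\Phi$ is admissible
for $B$.
\end{lemma}

\begin{proof}
Let $Y\in\calP$, and let periodic directions $\theta_n$ tend to $a$ from one side. Rescale
$F_{\theta_n}$ so that its transverse measure on horizontal segments is their length. The
leaves which cross a lift of $e$ have total weight $|e|$. They run along the two adjacent
strips for longer and longer times. Their geodesic representatives therefore converge to
$(\xi_f,\xi_{f'})$ or to $(\eta_f,\eta_{f'})$, according to the side chosen.

A path between two polygons in one component of the cut surface crosses finitely many of
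these limit geodesics. So, on each component, the holonomy of
$E_{\pm tF_{\theta_n}}Y\in\calP$ converges to that of $S_tr(Y)$ or of $S_tWr(Y)$, for the
appropriate sign. If the limiting boundary lengths are nonzero, the endpoints of the axes
converge too, and these two points lie in $B$. The remaining value of $t$, and the
remaining points of $B$, follow by closure.

Take a transverse periodic direction, with cylinder curves $\delta_j$, and let $\lambda_j$
be the length of a horizontal segment crossing the $j$-th cylinder. Then
\begin{equation}\label{sum}
\Phi\circ r=\sum_j\lambda_jG_{a,\delta_j}.
\end{equation}
We have $\sum_j\lambda_j\I(\delta_j,\gamma_i)=w_i$, and $m_iw_i$ is proportional to $h_i$.
So Lemma \ref{product} exhibits $\Phi\circ r$ as a $C^1_{\rm loc}$ limit of linear
combinations of functions $\Hyp(F_\theta)$, with $\theta$ periodic. Hence it is admissible
for $\calP$. A trajectory of $\Phi$ starting at $r(Y)$ lifts to a trajectory of
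$\Phi\circ r$, the twist parameters being found by integration. So the flow of $\Phi$
preserves $r(\calP)$ and its closure.
\end{proof}

The next lemma produces a symmetry of $B$ which turns the polygons.

\begin{lemma}\label{rotation}
As $t\to+\infty$, the maps $S_tWS_t$ converge in $C^1_{\rm loc}$ to a Poisson
diffeomorphism $\sigma$ of $\widehat T$, which preserves $B$ and $T_0$. It keeps the shape
of each polygon, shifts the labels of its vertices cyclically by one step, and satisfies
$X_e^-\circ\sigma=X_e^+$.
\end{lemma}

\begin{proof}
Fix $p\in\widehat T$ and $e$. On $S_tp$ use two coordinates $\zeta_P,\zeta_Q$, both with
$\xi_f=\infty$ and $\xi_{f'}=0$, in which $\Pi_P$ and $\Pi_Q$ respectively do not depend
on $t$. We may take $\zeta_P=z^{|e|}\zeta_Q$. Summing the widths of the spikes gives
\[ \zeta_P(\eta_f)=O(z^{|e|}),\qquad 1/\zeta_Q(\eta_{f'})=O(z^{|e|}). \]
Here and below the error terms are convergent power series in $z$, analytic in $p$. So, as
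seen from $\Pi_P$, the point $\eta_f$ tends to the adjacent vertex $\xi_{f'}$. This holds
at each corner of $P$. Hence the polygon of $WS_tp$ at $P$ tends to $\Pi_P$, with its
labels shifted.

In particular the new spike $x_{-1}$ tends to the old spike $y_0$ in the coordinate
$\zeta_P$. Likewise the new spike $y_{-1}$ tends to the old spike $x_0$ in the coordinate
$\zeta_Q$. Let $u'$ and $u$ be the widths of these old spikes, so that $X_e^+(p)=uu'$. The
vectors of the two new spikes, in their respective coordinates, are
\[
\sqrt{u'}\,(1+O(z))\,\big(O(z^{|e|}),1\big),\qquad
\sqrt u\,(1+O(z))\,\big(1,O(z^{|e|})\big).
\]
The change of coordinates is $\operatorname{diag}(z^{|e|/2},z^{-|e|/2})$. Taking the
determinant gives $X_e^-(WS_tp)=z^{|e|}X_e^+(p)(1+O(z))$. The last application of $S_t$
removes the factor $z^{|e|}$.

This proves the convergence. The formulas show that $\sigma$ is a diffeomorphism. It is
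Poisson, changes the signs of the $l_f$, and maps $B$ into $B$, because each $S_tWS_t$
does. The same computation with the orientation of the faces reversed gives
$S_{-t}WS_{-t}\to\sigma^{-1}$, so $\sigma(B)=B$.
\end{proof}

\begin{lemma}\label{convex}
For $i,j,m\geq0$, the function $\log\langle x_i,y_j\rangle\circ\sigma^m$ is convex in any
fixed system of shear coordinates as above.
\end{lemma}

\begin{proof}
Decorate each polygon separately with horocycles at its vertices \cite{Pen}. Take as
parameters the truncated lengths of the sides and of the chosen diagonals, together with
the signed distances $\tau_e$ between the midpoints of glued truncated sides. The map from
these parameters to the shear coordinates is linear and onto. So it suffices to prove
convexity in these parameters.

Let $b_x$ be the length of the horocyclic arc in the spike $x$. It is the sum of the arcs
in the triangles meeting that spike, each of which is the exponential of a linear form.
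Hence $\log b_x$ is convex. We have
\[ \log\langle x_i,y_j\rangle=\log b_{x_i}+\log b_{y_j}+L, \]
where $L$ is the signed distance between the two horocycles. It is linear in the $\tau_e$
and the truncated side lengths.

Lift $\sigma$ by relabelling the decorated polygons. This permutes the $b_x$ and the side
lengths. In the equation $X_e^-\circ\sigma=X_e^+$ the factors $b_x$ cancel, so the new
$\tau_e$ is linear in the old $\tau_e$ and the side lengths. Thus the form of the displayed
expression is preserved by composition with $\sigma$.
\end{proof}

Let $p_*\in T_0$ be obtained by gluing regular ideal polygons, with the midpoints of the
sides matched. The horocyclic arc joining two adjacent midpoints of a regular ideal $k$-gon
has length $2\cos(\pi/k)$. So at $p_*$ the number $\langle x_i,y_j\rangle$ is the product
of the constants $c$ of the two zeros. In particular $X_e^\pm=c_Pc_Q$, and
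$\sigma(p_*)=p_*$.

\begin{proposition}\label{regpoint}
The point $p_*$ lies in $B$. Hence $S_tp_*$ lies in the closure of $r(\calP)$ for every
$t>0$.
\end{proposition}

\begin{proof}
The derivative $d\sigma$ at $p_*$ is block triangular. For fixed shapes it acts on the
shears by $-1$. The tangent space to the shapes of $k$-gons at the regular one is
$\RR^k/\mathfrak{sl}_2(\RR)$, and $d\sigma$ acts on it by the cyclic shift. This has no
nonzero fixed vector, since the constant vectors come from rotations. So the eigenvalues of
$d\sigma$ are roots of unity different from $1$. For suitable $M$ and $N$, the polynomial
\[ (1+u+\dots+u^{M-1})^N=\sum_m a_mu^m \]
annihilates $d\sigma$, and its coefficients are positive. Define on $T_0$
\[ H=\sum_m a_m\,\Phi\circ S_1\circ\sigma^m . \]
Then $dH(p_*)=0$. By \eqref{series} and Lemma \ref{convex}, each function
$\log R_e\circ S_1\circ\sigma^m$ is convex, and so is $H$.

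Suppose that $H$ is constant on a segment. Then each $\log R_e\circ S_1$ is affine on it.
By \eqref{series}, the function $R_e\circ S_1$ is a sum of log-convex terms, one of which
is $1$. By the equality case of H\"older's inequality, every term is constant on the
segment. So all the $\Phi\circ S_t$ are constant on it, and Lemma \ref{finite} shows that
the segment is a point. It follows that $H$ is proper and that $p_*$ is its only critical
point.

The closed set $B_0=B\cap T_0$ is nonempty, because $B$ is invariant under $S_t$. By Lemmas
\ref{shear} and \ref{rotation}, the functions $H$ and $\Phi\circ S_t$, for $t>0$, are
admissible for $B_0$. Let $p$ minimize $H$ on $B_0$. Every point of the trajectory of $p$
under the flow of $H$ is again a minimum. So the bracket of $H$ with $\Phi\circ S_t$
vanishes along this trajectory, and $\Phi\circ S_t$ is constant on it. By Lemma
\ref{finite} the trajectory is a point. As $T_0$ is symplectic, $dH(p)=0$, and so $p=p_*$.
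\end{proof}

\begin{corollary}\label{necessary}
For a saddle connection $e$ of direction $a$, with faces $f,f'$ and endpoints $P,Q$, and
for any interior point $p$ of $e$, put
\[ R_e^*(z)=1+U_f(p)U_{f'}(p)=1+c_Pc_Qz^{|e|}+\cdots. \]
As $\delta$ ranges over the cylinder curves of a transverse direction, the sum of
$\log R_e^*(z)$ over the crossings of $\delta$ is proportional to the flat length of
$\delta$.
\end{corollary}

\begin{proof}
By \eqref{series} we have $R_e^*(z)=R_e(S_tp_*)$. Apply Lemma \ref{product} and
Proposition \ref{regpoint}.
\end{proof}

\section{Disks with circle limit set}

To apply Theorem \ref{density} to $\calP$, we need to know that $\calP$ is algebraic for
every Veech surface.

\begin{lemma}\label{rational}
If a Veech surface admits a proportional metric, then parallel cylinders have commensurable
circumferences.
\end{lemma}

\begin{proof}
Let $Y\in\calP$. Let $\delta_1,\delta_2$ be parallel cylinder curves whose flat lengths
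have ratio $\lambda$, and let $a$ be a transverse periodic direction. Let $u_j(t)$ be half
the length of $\delta_j$ on $E_{tF_a}Y$. By \eqref{holonomy}, $\cosh u_j$ is a finite sum
of real exponentials. Since $\calP$ is $T_a$-invariant, $u_1=\lambda u_2$ on an arithmetic
progression. A function built from exponentials, logarithms and algebraic operations is
eventually zero or eventually nonzero \cite{Har}. So $u_1=\lambda u_2$ identically.

Suppose that $\lambda$ is irrational. Continue $u_2$ analytically around a loop in $\CC$
which avoids the discrete set where $\cosh u_2=\pm1$. It returns as $\pm u_2+2\pi in$. As
$\cosh(\lambda u_2)=\cosh u_1$ is entire, we get $\lambda n\in\ZZ$, so $n=0$. Hence $u_2^2$
is single valued. It is bounded near each excluded point, so it is entire.

We have $\operatorname{Re}(u_2^2)\leq(\operatorname{Re}u_2)^2=O(1+|t|^2)$, so $u_2^2$ is a
polynomial. For $t\to+\infty$, \eqref{holonomy} gives
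$u_2=\alpha t+\alpha'+O(e^{-\epsilon t})$ with $\alpha,\epsilon>0$. Therefore
$u_2^2=(\alpha t+\alpha')^2$. This vanishes for some real $t$, which is impossible for a
length.
\end{proof}

Now let $(X,q)$ be square-tiled, with horizontal cylinders of equal height, and let $a$ be
the horizontal direction. We close up $S_tp_*$ to a point of $T(S)$. This construction does
not assume that $\calP$ is nonempty.

On $S_tp_*$, each point $p$ of a face $f$ in the universal cover determines a horocycle
$h_f(p)$ centered at $\xi_f$. It is the one on which the spike of a zero $P$, at signed
distance $s$ ahead of $p$, has length $c_Pz^{s}$. If $p$ lies on a saddle connection between
$f$ and $f'$, then $h_f(p)$ and $h_{f'}(p)$ are tangent. The two faces $f,\bar f$ of a
cylinder have the same boundary length $tw_f$. Glue them so that $h_f(p)$ and
$h_{\bar f}(\bar p)$ are tangent whenever $p$ and $\bar p$ are vertically opposite. This
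condition does not depend on $p$, because the two faces are oppositely oriented. We obtain a
point $Y_t^*\in T(S)$ with $r(Y_t^*)=S_tp_*$.

\begin{lemma}\label{trace}
On $E_{sF_a}Y_t^*$, a non-horizontal cylinder curve $\delta$ satisfies
\[ 2\cosh(\Hyp(\delta)/2)=\Tr_\delta(e^{-t},y). \]
Here $y>0$ depends only on $s$, $t$ and the direction of $\delta$, and it takes every
positive value as $s$ varies.
\end{lemma}

\begin{proof}
At the crossing $p_j$, take the coordinate with $\xi_{f_j}=\infty$, $\xi_{f'_j}=0$ and
$h_{f_j}(p_j)=\{\operatorname{Im}\zeta=1\}$. Up to a reflection, the same for all $j$, we
have $\eta_{f_j}=U_j$ and $\eta_{f'_j}=-1/U'_j$. So the passage from the axis of the strip
being left to the axis of the strip being entered is
\[
\begin{pmatrix}1&0\\U_j'&1\end{pmatrix}\begin{pmatrix}1&U_j\\0&1\end{pmatrix},
\]
which is the first matrix in \eqref{Tr}. Between two crossings we translate along the axis,
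from $h_{f_j}(p_j)$ to $h_{f'_{j+1}}(p_{j+1})$. The signed distance is the twist plus $\pm t$
times the horizontal displacement of $\delta$ in the strip. Since the heights are equal, it
is the same for all crossings of all curves in the given direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. The surface is Veech by Theorem \ref{len}, and we can take any orbit in
$D(X,q)$.

$(2)\Rightarrow(3)$. Let $Y$ be a point of the orbit. Its images under the powers of $T_a$
converge to $[\mu_a(Y)]$. The only point of $C(X,q)$ which has zero intersection with $F_a$
is $[F_a]$. So $\mu_a(Y)$ is a multiple of $F_a$ for every $a$, and $Y\in\calP$.

$(3)\Rightarrow(1)$. By Lemma \ref{rational}, the set $\calP$ is defined by equations
\[ \cosh(n\Hyp(\gamma))=\cosh(n'\Hyp(\gamma')) \]
with $n,n'$ positive integers. So it is algebraic, nonempty and $\Gamma$-invariant. By Theorem
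\ref{density} it contains $D(X,q)$, and Theorem \ref{len} applies.

$(4)\Rightarrow(3)$. Square-tiled surfaces are Veech. The horizontal cylinder curves have
lengths $tw_i$ on $Y_t^*$. In any other direction $n(\delta)$ is proportional to the flat
length of $\delta$. By Lemma \ref{trace}, the identities in (4) say exactly that all the
metrics $E_{sF_a}Y_t^*$ are proportional.

$(1)\Rightarrow(4)$. By Theorem \ref{len} we may assume that the surface is square-tiled, with
horizontal cylinders of equal height. We know that $\calP$ is nonempty and invariant under
$E_{sF_a}$. It remains to show that $Y_t^*\in\calP$.

Let $b$ be the direction of some saddle connection which crosses a single horizontal cylinder
once. Let $\mathcal E_i$ be the set of saddle connections of direction $b$ which cross the
$i$-th horizontal cylinder once and cross no other. Put
\[
I_i(Y)=\sum_{e\in\mathcal E_i}\langle x,y\rangle,\qquad
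J_i=\sum_{e\in\mathcal E_i}c_Pc_Q ,
\]
where $x,y$ are the corners and $P,Q$ the zeros at the ends of $e$.

Let $Y\in\calP$. By Lemma \ref{product}, $G_{b,\gamma_i}(E_{sF_a}Y)/w_i$ is independent of
$i$. Letting $s\to+\infty$ and using Lemma \ref{twist}, we see that $I_i(Y)/w_i$ is
independent of $i$. In particular every $\mathcal E_i$ is nonempty.

Since the heights are equal, the elements of the sets $\mathcal E_i$ are exactly the shortest
saddle connections of direction $b$. Apply Corollary \ref{necessary} to the direction $b$ and
the curves $\gamma_i$. Its lowest order term shows that $J_i/w_i$ is independent of $i$. By
construction $I_i(Y_t^*)=z^\Delta J_i$, where $\Delta$ depends only on $b$. So
$I_i(Y^*_t)/w_i$ is also independent of $i$.

Twisting by $\tau$ about $\gamma_i$ multiplies $I_i$ by $e^{-\tau}$, and changes neither $r$
nor the other $I_j$. So $r$ and the functions $\log I_i$ form a system of Fenchel--Nielsen
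type coordinates on $T(S)$. By Proposition \ref{regpoint} there are $Y_n\in\calP$ with
$r(Y_n)\to r(Y_t^*)$. After twisting along $F_a$ we may assume that $I_1(Y_n)=I_1(Y_t^*)$.
Then the same holds for every $I_i$. Hence $Y_n\to Y_t^*$, and $Y_t^*\in\calP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algo}]
Enumerate the finite $SL(2,\ZZ)$-orbit of the square-tiled surface, as in \cite{Sch}. This
gives generators of a subgroup $\Gamma$ of finite index in the affine group, as automorphisms
of $\pi_1S$. It also gives finitely many periodic directions which represent all the others
modulo $\Gamma$.

Consider the ideal generated by the equations of $\operatorname{Hom}(\pi_1S,SL(2,\RR))$ and by
the trace equations expressing proportionality in these directions. Enlarge it by applying the
generators and their inverses until it is stable. This process terminates by Noetherianity, and
stability can be tested with Gr\"obner bases. The Fuchsian zeros of the resulting ideal are the
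proportional metrics. The Fuchsian representations are those of extremal Euler number, which is
an explicit semialgebraic condition. So the existence of such a zero is decidable by Tarski's
theorem, and Theorem \ref{main} applies.

For the second assertion, run this test on the finitely many surfaces allowed by the bound in
Theorem \ref{len}.
\end{proof}

\section{Examples}\label{examples}

The following extends the case of normal origamis \cite[Theorem 6.1]{Len}.

\begin{proposition}\label{uniform}
A uniform pillowcase cover has circle limit set.
\end{proposition}

\begin{proof}
The surface is Veech, and it is an orbifold cover of a sphere with four cone points. Pull back
a hyperbolic metric from this orbifold. The cylinder curves in a given direction cover a single
curve, with degrees proportional to their flat lengths. So the metric is proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecyl}]
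One implication is Proposition \ref{uniform}. Suppose that the limit set is a circle. We may
assume that the surface is square-tiled and consists of one horizontal cylinder, of
circumference $w$. By Corollary \ref{necessary} and \eqref{sum}, the average of $\log R_e^*$
over the crossings of any non-horizontal cylinder curve equals
\[ \frac1w\sum_e|e|\log R_e^* . \]
On a translation surface each horizontal saddle connection $e$ appears both on the top and on
the bottom of the cylinder. The parallelogram between the two copies is a cylinder, whose core
crosses $e$ once and crosses no other horizontal saddle connection. So $R_e^*$ does not depend
on $e$. Its lowest order term shows that neither $|e|$ nor $c_Pc_Q$ depends on $e$.

Scale so that $|e|=1$. The number $c_P>0$ determines the cone angle at $P$. So along each face
the cone angles are either constant or alternate between two values. Let $v$ be the vector of a
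segment crossing the cylinder between two zeros of the same angle.

In the constant case, the surface covers $\CC/(\ZZ+\ZZ v)$, and the zeros form the whole fiber
over $0$. In the alternating case, it covers $\CC/(2\ZZ+\ZZ v)$, and the zeros of the two kinds
form the fibers over $0$ and $1$. In both cases, composing with the quotient by $-1$ gives a
uniform pillowcase cover.
\end{proof}

For instance, take a one-cylinder surface in the stratum $\mathcal H(3,1)$ \cite{Zor}, and give
its six horizontal saddle connections length one. We obtain an origami with six squares, all of
whose vertices are zeros. Its parallel cylinders have equal heights in every direction
\cite[Lemma 4.4]{Len}. Each face passes four times through one zero and twice through the other,
so the angles are neither constant nor alternating. Its limit set is not a circle.

There are also circle limit sets which do not come from uniform covers. Let $p\geq5$ be prime,
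and pull back $dx^2/(x(x-1)(x-\lambda))$ to the curve
\[ y^p=x(x-1)(x-\lambda)^{p-2}. \]
This is one of the cyclic covers with a single cylinder in each periodic direction considered in
\cite{AW}. Indeed, every essential simple closed curve on the four-punctured sphere has nontrivial
monodromy, and hence connected preimage. There are $p$ simple poles over $\infty$. Give them
distinct orbifold orders, all at least $3$, and let $(X,q)$ be a closed surface covering this
orbifold. The proof of Proposition \ref{uniform} shows that $\Lambda(X,q)$ is a circle. But $q$
has at least $p$ different cone angles at its zeros, while a uniform pillowcase cover has at most
four.

The same construction applies to any pillowcase cover with one cylinder in every periodic
direction, such as the non-cyclic ones of Abdalla and Brown \cite{AB}. We do not know whether
every solution of the identities in Theorem \ref{main} arises in this way.

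\begin{thebibliography}{FGLM}

\bibitem[AB]{AB} M.~Abdalla and G.~Brown, \emph{An infinite family of non-cyclic 1-cylinder
pillowcase-tiled surfaces}, arXiv:2510.18255.

\bibitem[AW]{AW} P.~Apisa and A.~Wright, \emph{Generalizations of the
Eierlegende-Wollmilchsau}, Camb. J. Math. 10 (2022).

\bibitem[Ber]{Ber} L.~Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups
I}, Ann. of Math. 91 (1970).

\bibitem[Bon]{Bon} F.~Bonahon, \emph{Kleinian groups which are almost Fuchsian}, J. Reine Angew.
Math. 587 (2005).

\bibitem[BO]{BO} F.~Bonahon and J.-P.~Otal, \emph{Laminations mesur\'ees de plissage des
vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 160 (2004).

\bibitem[Bony]{Bony} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e
du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier
19 (1969).

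\bibitem[Bri]{Bri} M.~Bridgeman, \emph{Average bending of convex pleated planes in hyperbolic
three-space}, Invent. Math. 132 (1998).

\bibitem[Bro]{Bro} J.~Brock, \emph{Continuity of Thurston's length function}, Geom. Funct. Anal.
10 (2000).

\bibitem[BCM]{BCM} J.~Brock, R.~Canary and Y.~Minsky, \emph{The classification of Kleinian surface
groups, II: the ending lamination conjecture}, Ann. of Math. 176 (2012).

\bibitem[CF]{CF} A.~Calderon and J.~Farre, \emph{Shear-shape cocycles for measured laminations and
ergodic theory of the earthquake flow}, Geom. Topol. 28 (2024).

\bibitem[CS]{CS} Y.-E.~Choi and C.~Series, \emph{Lengths are coordinates for convex structures},
J. Differential Geom. 73 (2006).

\bibitem[DK]{DK} D.~Dumas and A.~Kent, \emph{Bers slices are Zariski dense}, J. Topol. 2 (2009).

\bibitem[FG]{FG} V.~Fock and A.~Goncharov, \emph{Dual Teichm\"uller and lamination spaces},
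Handbook of Teichm\"uller theory, Vol.~I, Eur. Math. Soc., 2007.

\bibitem[FGLM]{FGLM} G.~Forni, W.~Goldman, S.~Lawton and C.~Matheus, \emph{Infinitesimal random
dynamics of certain Veech groups on $SU(2)$-character varieties}, arXiv:2605.11298.

\bibitem[Gol]{Gol} W.~Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997).

\bibitem[Har]{Har} G.~H.~Hardy, \emph{Orders of infinity}, Cambridge Univ. Press, 1910.

\bibitem[HK]{HK} C.~Hodgson and S.~Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and
hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998).

\bibitem[KL]{KL} A.~Kent and C.~Leininger, \emph{Subgroups of mapping class groups from the
geometrical viewpoint}, Contemp. Math. 432 (2007).

\bibitem[Ker]{Ker} S.~Kerckhoff, \emph{Lines of minima in Teichm\"uller space}, Duke Math. J. 65
(1992).

\bibitem[Lec]{Lec} C.~Lecuire, \emph{The double limit theorem and its legacy}, In the tradition of
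Thurston II, Springer, 2022.

\bibitem[Len]{Len} A.~Lenzhen, \emph{Teichm\"uller disks with small limit sets in $\PMF$},
arXiv:2510.00286.

\bibitem[Nag]{Nag} T.~Nagano, \emph{Linear differential systems with singularities and an
application to transitive Lie algebras}, J. Math. Soc. Japan 18 (1966).

\bibitem[Pen]{Pen} R.~Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm.
Math. Phys. 113 (1987).

\bibitem[Sch]{Sch} G.~Schmith\"usen, \emph{An algorithm for finding the Veech group of an origami},
Experiment. Math. 13 (2004).

\bibitem[Ser]{Ser} C.~Series, \emph{Limits of quasi-Fuchsian groups with small bending}, Duke Math.
J. 128 (2005).

\bibitem[Thu]{Thu} W.~Thurston, \emph{Hyperbolic structures on 3-manifolds, II: surface groups and
3-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem[Vee]{Vee} W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an
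application to triangular billiards}, Invent. Math. 97 (1989).

\bibitem[Wo1]{Wol1} S.~Wolpert, \emph{The Fenchel--Nielsen deformation}, Ann. of Math. 115 (1982).

\bibitem[Wo2]{Wol2} S.~Wolpert, \emph{Geodesic length functions and the Nielsen problem},
J. Differential Geom. 25 (1987).

\bibitem[Zor]{Zor} A.~Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata of
Abelian and quadratic differentials}, J. Mod. Dyn. 2 (2008).

\end{thebibliography}

\end{document}
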